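\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=4pt, topsep=2pt, leftmargin=26pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sc}{\overline S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}

\title[Large $e$-positive spiders]{The classification of large $e$-positive spiders via random compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $e$-positive spiders with sufficiently many vertices. They are the spiders $S(a,b,1)$ that satisfy three explicit arithmetic conditions, and the spiders $S(b+14,b,3)$ with $b\equiv16,36\pmod{140}$ and $b\not\equiv10,11\pmod{13}$. The first family confirms a conjecture of Aliniaeifard, van Willigenburg and Wang in all but finitely many cases. The second disproves a conjecture of Wang and Wang. We express the $e$-coefficients through the partial sums of a randomly ordered partition, and bound the probability that these sums hit prescribed values.
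\end{abstract}

\maketitle

\section{Introduction}

To a graph $G$, Stanley~\cite{Sta95} attached the \emph{chromatic symmetric function}
\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings of $G$. One calls $G$ \emph{$e$-positive} or \emph{Schur positive} when $X_G$ has no negative coefficient in the elementary or Schur basis, respectively. Stanley asked which graphs are $e$-positive. Hikita~\cite{Hik} showed that all unit interval graphs are, which settled the conjecture of Stanley and Stembridge~\cite{SS93}. The question is open for trees.

The basic trees for this question are the \emph{spiders} $S(a_1,\dots,a_k)$, which consist of $k\ge3$ paths of lengths $a_1,\dots,a_k$ with a common end. Dahlberg, She and van Willigenburg~\cite{DSv20} conjectured that an $e$-positive tree has maximum degree at most~$3$. Zheng~\cite{Zhe22} and Tom~\cite{Tom} excluded all degrees above~$4$, and Tom excluded the four-legged spiders. Among spiders, this leaves $S(a,b,c)$. We always take $a\ge b\ge c\ge1$ and write $n=a+b+c+1$.

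The Schur positivity of $S(a,b,c)$ is now understood. Thibon and Wang~\cite{TW} treated $S(a,2,1)$ and $S(a,4,1)$, and D.~Wang and W.~Wang~\cite{WW26} gave the full classification. Much less was known about $e$-positivity.
\begin{itemize}
\item The spiders $S(b+1,b,1)$ are $e$-positive~\cite{DSv20}.
\item Aliniaeifard, van Willigenburg and Wang conjectured that $S(k(k!m+1),\,k!m,\,1)$ is $e$-positive for all $k,m\ge1$; see \cite[Conjecture~6.3]{Zhe22}. Tang, Wang and Wang~\cite{TWW} proved the case $k=2$, and remarked that no pattern was apparent for general $c\le2$.
\item D.~Wang and M.~Wang~\cite{WW23} found necessary conditions for $c\le2$ and settled several small values of $b$. They conjectured that $S(8,5,3)$ and $S(14,9,5)$ are the only $e$-positive spiders with $c\ge3$; see \cite[Conjecture~6.1]{WW23}.
\end{itemize}

In this paper we classify the $e$-positive spiders up to finitely many exceptions. We show in Theorem~\ref{thm:main} that a spider with sufficiently many vertices is $e$-positive if and only if it belongs to one of two families.
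\begin{itemize}
\item[(A)] The spiders $S(a,b,1)$ such that, with $q$ the least prime factor of $b+1$,
\begin{gather}
\gcd(a+1,\,b+1)=1,\label{A1}\\
a<(q-1)b\quad\text{or}\quad a=(q-1)(b+1),\label{A2}\\
(a-b)^2\ge a+b\quad\text{if $a$ and $b$ are both even}.\label{A3}
\end{gather}
\item[(B)] The spiders $S(b+14,\,b,\,3)$ such that
\begin{equation}\label{B}
b\equiv16\text{ or }36\pmod{140}\quad\text{and}\quad b\not\equiv10,11\pmod{13}.
\end{equation}
\end{itemize}
It follows that the conjecture of Aliniaeifard, van Willigenburg and Wang holds for all but finitely many pairs $(k,m)$, and that the conjecture on $c\ge3$ has infinitely many counterexamples; see Corollary~\ref{cor:conj}. Small exceptions to the classification do occur. By~\cite{WW23}, the spider $S(8,5,3)$ is $e$-positive, while the members $S(7,4,1)$ and $S(11,4,1)$ of~(A) are not. Our proof uses compactness and gives no explicit bound on the exceptions.

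We start from the path formula of Shareshian and Wachs~\cite{SW16}, as do \cite{TW,TWW} and the composition method of Wang and Zhou~\cite{WZ25}. We then order the parts of a partition at random. The sign of its coefficient is decided by a weighted probability that some partial sum lies in $\{b+1,\dots,b+c\}$. The delicate partitions are those in which almost all parts have a common divisor. We control them by a unimodality argument for shuffles, by rotations, and by exchanging segments between the two ends of an ordering.

After the preliminaries, we set up the reduction in \S\ref{sec:red}, find the negative coefficients in \S\ref{sec:neg}, and treat the two families in \S\ref{sec:A} and \S\ref{sec:B}.

\section{Preliminaries}

\subsection{Paths and spiders}

For a composition $I=i_1\dotsm i_s$, put $e_I=e_{i_1}\dotsm e_{i_s}$ and $w_I=i_1(i_2-1)\dotsm(i_s-1)$. Let $P_n$ be the path on $n$ vertices.

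\begin{theorem}[Shareshian and Wachs~\cite{SW16}]
For $n\ge1$, we have $X_{P_n}=\sum_{I\vDash n}w_Ie_I$.
\end{theorem}

As in~\cite{TW}, we write $X_{P_n}=e_1A_{n-1}+B_n$, where
\[
A_n=\sum_I(i_1-1)\dotsm(i_s-1)e_I\quad\text{and}\quad B_n=\sum_Iw_Ie_I,
\]
and $I$ runs over the compositions of $n$ with no part~$1$. Thus $A_0=1$ and $A_1=B_1=0$.

\begin{proposition}[Zheng {\cite[Lemma~4.4]{Zhe22}}]\label{prop:Z}
We have
\[
X_{S(a,b,c)}=X_{P_n}+\sum_{i=1}^c\bigl(X_{P_i}X_{P_{n-i}}-X_{P_{b+i}}X_{P_{n-b-i}}\bigr).
\]
\end{proposition}

\subsection{Binomial estimates}

We use Azuma's inequality and the Chernoff bound for hypergeometric variables; see \cite[Chapter~2]{JLR}. The running means of an exchangeable sequence form a reverse martingale, so Doob's maximal inequalities apply to them. We also use Chebyshev's association inequality: two increasing functions of one random variable are nonnegatively correlated.

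\begin{lemma}\label{lem:bin}
Suppose that $\cK\subseteq\{0,\dots,r\}$ has no two consecutive elements. Then
\[
\PP\bigl(\Bin(r,t)\in\cK\bigr)\le\tfrac12\bigl(1\pm|1-2t|^r\bigr).
\]
The minus sign may be taken if $t\le1/2$ and $0\notin\cK$, or if $t\ge1/2$ and $r\notin\cK$.
\end{lemma}

\begin{proof}
By symmetry, let $t\le1/2$. Make each trial a fair coin with probability $2t$ and a failure otherwise. If some trial is a fair coin, the conditional probability of $\cK$ is at most $1/2$. With probability $(1-2t)^r$ none is, and the outcome is~$0$.
\end{proof}

\begin{lemma}\label{lem:kr}
Mark $r$ of $N$ positions at random, let $Y_K$ count the marks among the first $K$, and put $\psi(K)=\EE(-1)^{Y_K}$. If $1\le r=o(N)$ and $r\ne2$, then $\psi(K)+\psi(K')\ge-o(r/N)$, uniformly for $K+K'\le N$.
\end{lemma}

\begin{proof}
As a function of $u=N-2K$, $\psi$ is proportional to the Krawtchouk polynomial $p_r$, where $p_0=1$, $p_1=u$ and $p_{i+1}=up_i-i(N-i+1)p_{i-1}$; see \cite[Chapter~5]{MS}. This is the characteristic polynomial of a symmetric tridiagonal matrix with zero diagonal and entries at most $\sqrt{rN}$. Hence its zeros $u_i$ are real, symmetric about~$0$, and bounded by $M=2\sqrt{rN}$, and $\psi=\prod_i(u-u_i)/(N-u_i)$. The case $r=1$ is clear. For $r\ge3$ and $|u|\le M$, we have $|\psi|\le(2M/(N-M))^r=o(r/N)$. Moreover, $\psi$ is an even or odd function of $u$ that is positive and increasing for $u>M$. The claim follows since $u+u'\ge0$.
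\end{proof}

For $i\ge1$ and $k\ge0$, put
\[
U(i,k)=\binom{i+k}{i}\Bigl(1+\frac{k}{i+k}\Bigr)=[z^k]\frac{1+z}{(1-z)^{i+1}}.
\]

\begin{lemma}\label{lem:U}
Fix $i,i'\ge1$ and $W\ge0$, and let $L=i+i'$. For $k+k'=W$, put
\[
\rho(k)=\frac{U(i,k)U(i',k')}{U(L,W)}\quad\text{and}\quad
\rho^+(k)=U(i,k)\binom{i'+k'}{i'}\Big/\binom{L+W}{L}.
\]
\begin{enumerate}
\item Both numbers are at most $1$. If $W\ge1$ and $\rho(k)=1$, then $i=i'=1$ and $k=k'$.
\item We have $\sum_k\rho^+(k)=1+2W/(L+1)$, and $\sum_k\rho(k)$ is strictly smaller if $W\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $i=i'=1$, the claims read $(2k+1)(2k'+1)\le(W+1)^2$ and $(2k+1)(2k'+2)\le(W+1)(W+2)$. For $kk'=0$, they follow from
$\binom{i+W}{i}\le U(i,W)\le\binom{i+1+W}{i+1}$, where the first inequality is strict if $W\ge1$. Otherwise apply Pascal's recurrence, which $U$ also satisfies, to the denominator and to a factor with $i\ge2$ or $i'\ge2$, and use induction. The term that keeps $i$ and $i'$ gives strictness for~$\rho$.

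(2) By the generating functions, the two sums are $U(L+1,W)/\binom{L+W}{L}$ and
\[
1+\frac{2U(L+1,W-1)}{U(L,W)}=1+\frac{2W}{L+1}\cdot\frac{L+2W-1}{L+2W}.\qedhere
\]
\end{proof}

\section{Random orderings and the $e$-coefficient reduction for spiders}\label{sec:red}

This section converts $e$-coefficients into probabilities and proves the estimates that both families require.

\subsection{The coefficient formula}

From now on, $\lambda\vdash N$ has $\ell$ parts, all at least~$2$, and $m_j$ is the multiplicity of~$j$. We regard the parts as labeled and order them uniformly at random. Let $H_y$ be the event that $y$ is a partial sum, with indicator $\one_y$ and probability $\pi_y$. On $H_y$, let $S$ be the set of parts in the prefix of sum $y$, and $\Sc$ its complement. Put $\alpha_i=1/(\lambda_i-1)$. Let $\alpha_S$, $\alpha_{\Sc}$ and $\alpha$ be the means of the $\alpha_i$ over $S$, over $\Sc$, and over all parts. For $0<y<N$, define
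\[
f=\frac{(1+\alpha_S)(1+\alpha_{\Sc})}{1+\alpha}\quad\text{and}\quad\Phi_y=\EE[\one_yf].
\]
Reversal gives $\pi_y=\pi_{N-y}$ and $\Phi_y=\Phi_{N-y}$.

Let $C=[e_\lambda]A_N>0$. The weight $w_I$ is $\prod_j(i_j-1)$ times $1+1/(i_1-1)$. Given $S$, the first parts of $S$ and $\Sc$ are independent and uniform. Therefore
\begin{equation}\label{eq:dict}
\begin{gathered}
{}[e_\lambda]B_N=C(1+\alpha),\qquad [e_\lambda]B_yB_{N-y}=C(1+\alpha)\Phi_y,\\
[e_\lambda]B_yA_{N-y}=C\,\EE[\one_y(1+\alpha_S)].
\end{gathered}
\end{equation}
Together with Proposition~\ref{prop:Z}, this proves the following.

\begin{proposition}\label{prop:Delta}
If $\lambda\vdash n$ has no part $1$, then $[e_\lambda]X_{S(a,b,c)}$ has the sign of
\[
\Delta=1+\sum_{y=1}^c\Phi_y-\sum_{y=b+1}^{b+c}\Phi_y.
\]
\end{proposition}

Three facts will be used often. Since $\alpha$ lies between $\alpha_S$ and $\alpha_{\Sc}$,
\begin{equation}\label{eq:f}
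1+\min(\alpha_S,\alpha_{\Sc})\le f\le1+\max(\alpha_S,\alpha_{\Sc})\le2.
\end{equation}
For any set $R$ of parts, considering the first and the last part gives
\begin{equation}\label{eq:rare}
\EE\bigl[\one_y|R\cap S|/|S|\bigr]\le|R|/\ell\quad\text{and}\quad\EE\bigl[\one_y|R\cap\Sc|/|\Sc|\bigr]\le|R|/\ell.
\end{equation}
Finally, let a superscript $(i)$ refer to $\lambda$ with part $i$ deleted. Reinserting this part in one of $\ell$ slots gives
\begin{equation}\label{eq:start}
\PP(\text{part $i$ starts at $y$})=\pi_y^{(i)}/\ell\le1/\ell.
\end{equation}

\subsection{Shuffles of red and blue parts}

\begin{lemma}\label{lem:uni}
Let $r\ge1$ and $\mu_k=\min(M,\lfloor k(M+1)/r\rfloor)$. Suppose that each function $F(k,\cdot)$ on $\{0,\dots,M\}$ is unimodal with mode $\mu_k$. Let $\cK\subseteq\{0,\dots,r\}$, let $(z_k)_{k\in\cK}$ be weakly decreasing, and put
\[
z_-=\max_{k\in\cK}\min(z_k,\mu_k)\quad\text{and}\quad z_+=\min_{k\in\cK}\max(z_k,\mu_k),
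\]
with $z_-=0$ and $z_+=M$ if $\cK$ is empty. Then $F(k,z_k)\le F(k,z_\pm)$ for all $k\in\cK$. If a second such family $(z'_k)$ has $z_-+z'_->M$, then $z_k+z'_{k'}>M$ for some $k,k'$ with $k+k'\ge r$.
\end{lemma}

\begin{proof}
We have $\min(z_k,\mu_k)\le\max(z_{k'},\mu_{k'})$ for all $k,k'\in\cK$, since $\mu_k\le\mu_{k'}$ if $k\le k'$ and $z_k\le z_{k'}$ otherwise. Hence $z_-$ and $z_+$ lie between $z_k$ and $\mu_k$ for every $k$. For the last claim, take indices attaining the two maxima, and note that $\mu_k+\mu_{k'}>M$ implies $k+k'\ge r$.
\end{proof}

Color $r\ge1$ parts red and the other $m$ parts blue. Condition on the relative order of the red parts and on that of the blue parts. Let $\sR(k)$ and $\sB(z)$ be the sums of the first $k$ red and the first $z$ blue parts. The probability that these parts form a prefix, which we call the \emph{prefix $(k,z)$}, is
\[
F(k,z)=\binom rk\binom mz\Big/\binom{\ell}{k+z}=\frac{\ell+1}{m+1}\,\PP\bigl(\Bin(r,\tau_z)=k\bigr).
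\]
Here $\tau_z$ is the $(z+1)$th smallest of $m+1$ independent uniform points of $[0,1]$, and the second equality is the beta integral. One checks that $F(k,z)\ge F(k,z-1)$ if and only if $zr\le k(m+1)$. Thus Lemma~\ref{lem:uni} applies with $M=m$, and for weakly decreasing $z_k$,
\begin{equation}\label{eq:shuffle}
\sum_{k\in\cK}F(k,z_k)\le\frac{\ell+1}{m+1}\,\PP\bigl(\Bin(r,\tau_{z_\pm})\in\cK\bigr).
\end{equation}

\begin{lemma}\label{lem:half}
Suppose that exactly $r$ parts are not divisible by $d$, and let $m=\ell-r$.
\begin{enumerate}
\item If $d\nmid g$ and $2g<N$, then $\pi_g\le\frac12+\frac{r}{2(m+1)}$.
\item If $d=2$, $g$ is odd and $2g+4<N$, then $\PP(H_g\cup H_{g+2})\le\frac12+\frac{r}{2(m+1)}+\frac r\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Color these $r$ parts red. For (1), let $\cK$ be the set of $k$ for which $\sR(k)+\sB(z_k)=g$ has a solution $z_k$. The $z_k$ decrease, and $\cK$ contains neither $0$ nor two consecutive integers. Let $\chi(t)=\operatorname{sgn}(2t-1)|2t-1|^r$. By \eqref{eq:shuffle} and Lemma~\ref{lem:bin}, the conditional probability of $H_g$ is at most
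\[
\frac{\ell+1}{2(m+1)}\bigl(1+\EE\chi(\tau_{z_-})\bigr).
\]
Reversing both orders gives a number $z'_-$. We have $z_-+z'_-\le m$, for otherwise Lemma~\ref{lem:uni} gives $2g\ge N$. Now $\chi$ is increasing, $\chi(1-t)=-\chi(t)$, and $\tau_{m-z}$ has the law of $1-\tau_z$. Hence $\EE\chi(\tau_{z_-})+\EE\chi(\tau_{z'_-})\le0$, and (1) follows by averaging.

For (2), let $z_k$ be the least $z$ with $\sR(k)+\sB(z)\in\{g,g+2\}$, and argue in the same way. If $H_g\cup H_{g+2}$ occurs and no prefix $(k,z_k)$ does, then a red part ends at $g+2$. This has probability at most $r/\ell$ by \eqref{eq:start}.
\end{proof}

\subsection{Limiting frequencies}

We will argue along sequences of partitions with $N\to\infty$, passing to subsequences freely. So we assume that $\ell$ is constant or tends to infinity, and that each limit $\nu_j=\lim m_j/\ell$ exists. Put
\[
|\nu|=\sum_j\nu_j\quad\text{and}\quad\xi=\sum_j\frac{\nu_j}{j-1}=\lim\alpha.
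\]
If $|\nu|>0$, the \emph{period} is $\gcd\{j\colon\nu_j>0\}$. Let $g\to\infty$ with $2g\le N+O(1)$. We call the sequence \emph{spread} at $g$ if, for each $\eps>0$, the proportion of parts of size at least $\eps g$ tends to~$0$.

\begin{lemma}\label{lem:shift}
Suppose that the sequence is spread at $g$, and let $y=g+O(1)$.
\begin{enumerate}
\item On $H_y$, outside an event of probability $o(1)$, each fixed $j$ has proportion $\nu_j+o(1)$ in $S$ and in $\Sc$, and both $\alpha_S$ and $\alpha_{\Sc}$ are $\xi+o(1)$. In particular, $\Phi_y=(1+\xi)\pi_y+o(1)$.
\item If the period is $d$, then $\pi_{y+d}=\pi_y+o(1)$. The same holds if we also prescribe $S\cap R$, for a set $R$ of boundedly many parts.
\item If $0<|\nu|<1$, then $\pi_y\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $Z$, the first $Z$ parts have sum at least $g/2$ with probability $o(1)$, and so do the last $Z$ parts. So $|S|$ and $|\Sc|$ tend to infinity in probability, and (1) follows from Doob's $L^2$ inequality. By (1), a part $j$ starts at $y$ with probability $\nu_j\pi_y+o(1)$, and ends at $y+j$ with probability $\nu_j\pi_{y+j}+o(1)$. These events coincide, which gives (2); for its second claim, use only parts outside~$R$. For (3), fix $I$. The events that a part larger than $Id$ starts at $y+id$, for $0\le i\le I$, are disjoint. Hence $(I+1)(1-|\nu|)\pi_y\le1+o(1)$.
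\end{proof}

\section{Negative coefficients}\label{sec:neg}

\subsection{The spiders with $c=1$}

Put $g=b+1$, so that $\Delta=1-\Phi_g$. We first record an exact value. Let $g$ be odd, and let $\lambda$ consist of two odd parts $\lambda_1,\lambda_2$ and of parts~$2$. Put $T=2\ell-2+\alpha_1+\alpha_2$ and $\delta=(\lambda_1-\alpha_1)-(\lambda_2-\alpha_2)$. A prefix of sum $g$ contains exactly one odd part $\lambda_i$. If such a prefix is possible and has $K$ parts, then it occurs with probability $K(\ell-K)/(\ell(\ell-1))$, and $K(1+\alpha_S)=g-\lambda_i+1+\alpha_i$. Therefore
\begin{equation}\label{eq:two}
(\ell-1)T\,\Phi_g=\sum_{\pm}\frac{T^2-(n-2g\pm\delta)^2}{4},
\end{equation}
where the term of an impossible prefix is omitted. If both terms are present, then
\begin{equation}\label{eq:two2}
\Phi_g\le1\iff(n-2g)^2+\delta^2\ge(\alpha_1+\alpha_2)T.
\end{equation}

Condition \eqref{A3} and the cases $q\in\{2,3,b+1\}$ of \eqref{A2} are due to Wang and Wang~\cite{WW23}.

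\begin{proposition}\label{prop:nec1}
Every $e$-positive spider $S(a,b,1)$ belongs to \textup{(A)}.
\end{proposition}

\begin{proof}
If $d>1$ divides $g$ and $n$, then $\lambda=d^{n/d}$ has $\Phi_g=d/(d-1)>1$. This proves \eqref{A1}. Next, let $\lambda$ consist of parts $q$ and one part $s\equiv n\pmod q$, where $2\le s\le q+1$ and $s\ne q$. Then $H_g$ says that the first $g/q$ parts equal $q$, and
\[
\Phi_g=\frac{q}{q-1}\cdot\frac{Z-g}{Z},\quad\text{where }Z=n-s+\frac{s(q-1)}{s-1}.
\]
Thus $Z\le qg$. For $s=q+1$ this gives $n\le qg+1$ with $n\equiv1\pmod q$. For $s<q$ the last fraction exceeds $q$, so $n-s\le qg-2q$. In either case
\begin{equation}\label{eq:A2}
n\le qg-q+1\quad\text{or}\quad n=qg+1,
\end{equation}
which is \eqref{A2}. If $a$ and $b$ are even, then \eqref{eq:two2} with $\lambda_1=\lambda_2=3$ gives $(a-b)^2\ge a+b-1$, and \eqref{A3} follows by parity.
\end{proof}

\subsection{The spiders with $c\ge2$}

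\begin{lemma}\label{lem:largec}
If $c$ is sufficiently large, then no spider $S(a,b,c)$ is $e$-positive.
\end{lemma}

\begin{proof}
Put $j=c+1$. Let $\lambda$ have $\ell$ parts that differ by at most~$1$, and let $r=n-\ell\lfloor n/\ell\rfloor$. It suffices to find $\ell$ and $K$ with
\[
j\le n/\ell\le3j,\qquad b+\tfrac{1}{12}j\le Kn/\ell\le b+\tfrac{11}{12}j,\qquad Kr/\ell\le4j+1.
\]
Indeed, the $K$th partial sum has mean $Kn/\ell$, and is a constant plus a hypergeometric variable of mean $Kr/\ell$. So it lies in $[b+1,b+c]$ with probability $1-e^{-\Omega(j)}$. Since $f\ge1+1/(3j)$, we get $\Delta<0$.

Suppose that $b\ge4j^2$, and let $p=b/n\le1/2$. Decrease $\ell$ from $\lfloor n/j\rfloor$ until the fractional part of $\ell p$ lies in $[1/4,3/4]$. This takes at most $1/p$ steps. Then $n-\ell j\le2j/p\le n/(2j)<\ell$, so the parts are $j$ and $j+1$, and $r\le2j/p$. The choice $K=\lceil\ell p\rceil$ works.

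Suppose that $b<4j^2$. Let $Q=\lfloor n/j\rfloor\ge2$ and $J=[(b+j/12)/n,\,(b+11j/12)/n]$. This interval has length greater than $5/(6Q+6)$. Its right end is at least $1/Q$, and its left end is at most $1/2$. If it lay strictly between Farey neighbors of order $Q$, their denominators $u,v$ would be coprime and at least~$2$, with $u+v>Q$. Then $uv\ge\max(6,2Q-2)\ge(6Q+6)/5$, and the gap $1/(uv)$ would be too short. So $J$ contains a fraction $K/\ell$ with $\ell\le Q$. Multiplying $K$ and $\ell$ by an integer, we may assume $Q/2<\ell\le Q$. This choice works, since $K\le4j+1$.
\end{proof}

The next expansion explains the number $14$. We will use it again in \S\ref{sec:B}.

\begin{lemma}\label{lem:four}
Let $c=3$, let $b$ be even, and let $a-b=2t$ with $t$ odd and $t=o(n)$. Suppose that $\lambda$ consists of parts $4$ and of fixed parts $s_1,\dots,s_r\ne4$. Let $r_k$ count the $s_i\equiv k\pmod4$, put $v=r_1+r_3$ and $D=r_1-r_3$, and assume $v>0$. Then
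\[
\ell\Delta=\sum_{i=1}^r\beta(s_i)-\beta_0-(-1)^{b/2}\,\frac{t\Lambda}{3}+O(t^2/\ell).
\]
Here $\beta(2)=1$, $\beta(3)=9/8$, and $\beta(s)=\frac{s-3}{4}-\frac{3}{4(s-1)}\ge\frac5{16}$ for $s\ge5$. We have $\beta_0=(s+s'-4)/12$ if there are exactly two odd parts $s,s'$, and $\beta_0=0$ otherwise. Finally, $\Lambda$ equals $-2^{-v/2}D\sin(\pi D/4)$, $-2^{-v/2}\cos(\pi D/4)$, or $0$, according as $r_2=0$, $r_2=1$, or $r_2\ge2$.
\end{lemma}

\begin{proof}
For signs $\eps_1,\dots,\eps_r$, put $z=\sum\eps_i$ and $\sigma=\sum_{\eps_i=1}s_i$. A prefix of sum $y\in\{b+1,b+2,b+3\}$ that contains exactly the $s_i$ with $\eps_i=1$ is possible if and only if $y\equiv\sigma\pmod4$. Its number $K$ of parts satisfies $4(2K-\ell)=2y-n-\sum\eps_i(s_i-4)$. With $k=(r+z)/2$ and falling factorials, its probability is
\[
\frac{(K)_k(\ell-K)_{r-k}}{(\ell)_r}=2^{-r}\Bigl(1+\frac{z(2y-n)}{4\ell}-\frac{Q}{\ell}+O(t^2/\ell^2)\Bigr),
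\]
where
\[
Q=\frac z4\sum_i\eps_i(s_i-4)+\frac{z^2-r}{2}=\sum_i\frac{s_i-4}{4}+\sum_{i<i'}\eps_i\eps_{i'}\frac{s_i+s_{i'}-4}{4}.
\]
We sum over the signs with $\sigma\not\equiv b\pmod4$, regarding them as uniformly random. Since $n\equiv2\pmod4$, negating all signs preserves each odd class of $\sigma$ and exchanges the two even classes. So the term linear in $z$ contributes $(-1)^{b/2}t\Lambda/(4\ell)$, where $\Lambda=\EE[z\cos(\pi\sigma/2)]$. In the other terms we may replace the indicator of $\sigma\not\equiv b$ by $(3-(-1)^\sigma)/4$. As $v$ is even, $(-1)^\sigma$ is the product of the signs of the odd parts. Hence
\[
\pi_{b+1}+\pi_{b+2}+\pi_{b+3}=\frac34+\frac1\ell\Bigl((-1)^{b/2}\frac{t\Lambda}{4}-\frac{3}{16}\sum_i(s_i-4)+\frac34\beta_0\Bigr)+O(t^2/\ell^2).
\]
On these events $f=4/3+\sum_i(\alpha_i-1/3)/\ell+O(t/\ell^2)$. Also $\Phi_2+\Phi_3=(2m_2+\frac32m_3)/\ell+O(\ell^{-2})$. This gives the expansion. The values of $\Lambda$ follow from
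\[
\Lambda=\operatorname{Re}\sum_i\frac{\mathrm i^{s_i}-1}{2}\prod_{i'\ne i}\frac{\mathrm i^{s_{i'}}+1}{2},\quad\text{where }\mathrm i=\sqrt{-1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:nec2}
All but finitely many $e$-positive spiders $S(a,b,c)$ with $c\ge2$ belong to \textup{(B)}.
\end{theorem}

\begin{proof}
Take a sequence of $e$-positive spiders with $c\ge2$ and $n\to\infty$. It suffices to find a subsequence in (B). By Lemma~\ref{lem:largec}, we may fix $c$. If $n\ge b(b+1)$, some $\lambda$ has only parts $b+1$ and $b+2$, and then $\Delta<0$, as observed in~\cite{WW23} for $c=2$. So $b\to\infty$. We may assume that $b/n\to p\in[0,1/2]$, and that $a$ and $b$ are constant modulo each of the finitely many moduli used below.

Fix $j>c$ and $s=j\pm1>c$. Let $\lambda$ consist of $r$ parts $s$ and of parts $j$, where $rs\equiv n\pmod j$. Either keep $r$ fixed and let $Y=\Bin(r,p)$, or, if $p=0$, let $rb/n\to\theta$ and let $Y$ be Poisson with mean $\theta$. A prefix of sum $y=b+O(1)$ with exactly $k$ parts $s$ is possible if and only if $sk\equiv y\pmod j$, and then its probability tends to $\PP(Y=k)$. By \eqref{eq:f} and \eqref{eq:rare}, $\Phi_y=\frac{j}{j-1}\pi_y+o(1)$. Therefore $e$-positivity forces
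\begin{equation}\label{eq:test}
\PP\bigl(sY\not\equiv b+1,\dots,b+c\pmod j\bigr)\ge1/j.
\end{equation}

Take $j=c+1\ge3$, $s=j+1$ and $\zeta=e^{2\pi\mathrm i/j}$. Then \eqref{eq:test} reads
\begin{equation}\label{eq:fourier}
\sum_{k=1}^{j-1}\zeta^{-kb}\,\EE\zeta^{kY}\ge0.
\end{equation}
If $p=0$, then $\EE\zeta^{kY}=\exp(\theta(\zeta^k-1))$. For large $\theta$ the terms $k=1,j-1$ dominate, and their argument rotates with $\theta$. So \eqref{eq:fourier} fails for some $\theta$. If $0<p<1/2$, then $\EE\zeta^{kY}=(1-p+p\zeta^k)^r$ and the same terms dominate. Replacing $r$ by $r+j$ advances the argument by a fixed $\varphi\in(0,\pi)$. Its cosine is thus at most $-\cos(\varphi/2)$ for infinitely many $r$, and \eqref{eq:fourier} fails again.

So $p=1/2$, and for $r>0$ the sum in \eqref{eq:fourier} is
\[
2\sum_{0<k<j/2}\cos^r(\pi k/j)\cos\bigl(\pi k(r-2b)/j\bigr).
\]
The term $k=1$ changes sign under $r\mapsto r+j$, so it must vanish. Hence $j$ is even and $n-2b\equiv j/2\pmod j$. If $j\ge6$, the term $k=2$ is then dominant and negative. Thus $c=3$ and $a-b=2t$ with $t$ odd. If $b$ were odd, then $4\mid n$ and $r=0$ would violate \eqref{eq:test}. So $b$ is even.

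We now apply Lemma~\ref{lem:four}. If $b\equiv2\pmod4$, two parts $5$ give $\ell\Delta=1/8-t/3+o(t)<0$. So $4\mid b$, and six parts $5$ give $\ell\Delta=15/8-t/4+o(t)$. Hence we may fix $t\in\{1,3,5,7\}$. The partition $(b+3,b+3)$ excludes $t=1$.

Finally, let $j\ge5$ and write $b+2\equiv u\pmod j$, so that $n\equiv2u+2t$. For an integer $x\equiv n\pmod j$, use \eqref{eq:test} with $r=|x|$ and $s=j\pm1$ according to the sign of $x$. Modulo $j$, the variable $sY$ is binomially distributed between $0$ and $x$, and the excluded residues are $u-1,u,u+1$. If $|x|\le4$ and $|x-2u|\le1$, the left side of \eqref{eq:test} is at most $1/8$, and it is $0$ if $|x|\le2$.
\begin{itemize}
\item For $(t,j)=(3,6),(5,5),(7,7)$, take $x=2u$ with $|u|\le2$. This excludes $t=3$ and $t=5$, and forces $b\equiv1,2\pmod7$ for $t=7$.
\item For $(t,j)=(7,5)$, take $x=2u-1$ with $-1\le u\le2$. This forces $b\equiv1\pmod5$.
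\item For $(t,j)=(7,13)$, take $x=2u+1$ with $u\in\{-1,0\}$. This excludes $b\equiv10,11\pmod{13}$.
\end{itemize}
Together with $4\mid b$, these conditions are \eqref{B}.
\end{proof}

\section{The large spiders in family (A) are $e$-positive}\label{sec:A}

In this section $S(a,b,1)$ belongs to (A) and $g=b+1$. Then $\gcd(g,n)=1$ and $2g<n\le qg+1$, so $g\to\infty$ with~$n$. The first lemma appears in~\cite{TWW} for $a=2b+2$.

\begin{lemma}\label{lem:e1}
The spider $S(a,b,1)$ is $e$-positive if $\Phi_g\le1$ for every $\lambda\vdash n$ with no part~$1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Z}, the terms of $X_{S(a,b,1)}$ divisible by $e_1$ are
\[
e_1^2(A_{n-2}-A_bA_a)+e_1(A_{n-1}+B_{n-1}-A_bB_{a+1}-B_{b+1}A_a).
\]
The first bracket is $e$-positive. Since $A_k\le B_k\le2A_k$ coefficientwise, the second is at least $2(A_{n-1}-A_bA_{a+1}-A_{b+1}A_a)$. This is $e$-positive because $b$ and $b+1$ cannot both be partial sums.
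\end{proof}

\subsection{Rotations}

The next argument groups all cyclic rotations of an ordering. Particular rotations were used in~\cite{TWW}.

\begin{lemma}\label{lem:runs}
We have $\Phi_g\le1$ if $g$ is even, or if some divisor $d>1$ of $g$ divides all but at most two parts.
\end{lemma}

\begin{proof}
Place the parts around the circle $\mathbb Z/n\mathbb Z$, and call their endpoints \emph{cuts}. Let $\alpha(y)=\alpha_i$ if part $i$ starts at the cut $y$. Averaging over rotations shows that $\ell(1+\alpha)(1-\Phi_g)$ is the expectation of
\[
\sum_{y\text{ a cut}}\bigl(1+\alpha(y)\bigr)-\sum_{y,\,y+g\text{ cuts}}\bigl(1+\alpha(y)\bigr)\bigl(1+\alpha(y+g)\bigr).
\]
As $\gcd(g,n)=1$, the cuts split into maximal \emph{runs} $y_1,\dots,y_t$ with $y_{i+1}=y_i+g$. Write $x_i=\alpha(y_i)$. A run contributes more than $1$ if $t=1$, and otherwise
\begin{equation}\label{eq:run}
1-\sum_{1<i<t}x_i-\sum_{i<t}x_ix_{i+1}.
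\end{equation}
If $g$ is even, then $n=2g+1$ by \eqref{eq:A2}. No two cuts are adjacent, so $t\le2$ and \eqref{eq:run} is nonnegative.

Let $g$ be odd. Call the one or two parts not divisible by $d$ \emph{exceptional}. Their sum is not divisible by $d$, so no arc $[y_i,y_{i+1}]$ contains one. Hence $x_i\le1/(d-1)$ for $i<t$, and $(t-1)g\le n-2$, so $t\le q\le d$. Thus \eqref{eq:run} is at least $d(d-t)/(d-1)^2$ if $x_t\le1/(d-1)$, and in any case at least $(d(d-t)-(d-2))/(d-1)^2$.

Suppose that a run is negative. Then $t=d=q$, an exceptional part $s<q$ starts at $y_q$, and the deficit is at most $(q-2)/(q-1)^2$. The part starting at $y_{q-1}$ equals $q$, since $x_{q-1}\le1/(2q-1)$ would make \eqref{eq:run} at least $2/(q-1)^2$. There is no second negative run, since $2(q-1)g+4>n$. Let $Z$ be the longest arc that ends at $y_q$ and contains no exceptional part. Its length is at least $(q-1)g$.

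If $|Z|<qg-q$, then $g>q$. The cut $y_{q-1}+q$ starts a multiple of $q$ and ends a run. This run lies in $Z$, so it has fewer than $q$ cuts and contributes at least $q/(q-1)^2$. If $|Z|\ge qg-q$, then $n=qg+1$ by \eqref{eq:A2}, and the complement of $Z$ has length $q+1$. It consists of two exceptional parts, and the cut between them is a run by itself. In both cases the deficit is covered.
\end{proof}

For the rest of the section, $g$ is odd.

\subsection{Partitions with a common divisor of almost all parts}

\begin{lemma}\label{lem:d3}
Suppose that the sequence is spread at $g$, and that only $r=o(\ell)$ parts are not divisible by $d$, where $d\ge3$ may depend on $n$. Then $\Phi_g\le1$ eventually.
\end{lemma}

\begin{proof}
By \eqref{eq:f} and \eqref{eq:rare}, $\Phi_g\le\frac{d}{d-1}\pi_g+2r/\ell$. So it suffices that $\pi_g\le1-1/d-2r/\ell$. If $d\nmid g$, this follows from Lemma~\ref{lem:half}. Let $d\mid g$, so that $d\ge q$ and $d\nmid n-g$. By Lemma~\ref{lem:runs}, we may assume $r\ge3$.

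Define $\cK$ and $z_k$ as in the proof of Lemma~\ref{lem:half}(1). Now $r\notin\cK$. Put $\gamma(t)=(1-\max(0,1-2t)^r)/2$, which is increasing and concave. By \eqref{eq:shuffle} and Lemma~\ref{lem:bin}, $\pi_g\le1-\EE\gamma(\tau_{z_+})+r/m$. It remains to show that
\begin{equation}\label{eq:goal}
\EE\gamma(\tau_{z_+})\ge1/q+3r/m.
\end{equation}

We have $z_+\to\infty$ in probability. Indeed, as $m/r\to\infty$, the inequality $z_+\le Z$ for fixed $Z$ forces $0\in\cK$ and $\sB(Z)\ge g$. Put $t_*=(z_++1)/(m+1)$. Concavity gives $\gamma(\tau)\ge\min(1,\tau/t_*)\gamma(t_*)$. Given $z_+$, the mean of $|\tau_{z_+}/t_*-1|$ is at most $2/\sqrt{z_++1}$. So the association inequality yields
\[
\EE\gamma(\tau_{z_+})\ge(1-o(1))\,\EE\gamma(t_*).
\]
Since $\gamma(t)\ge(1-e^{-2rt})/2$, we also have $r/m=o(\EE\gamma(t_*))$. Hence \eqref{eq:goal} will follow from $\EE\gamma(t_*)\ge1.02/q$.

Let $M\ge q$ be an integer. If $t_*\le1/M$, then some $k\in\cK$ has $k<r/M$ and $z_k\le m/M$. So the block formed by the first $\lceil r/M\rceil-1$ red and the first $\lfloor m/M\rfloor$ blue parts has sum at least $g$. There are $M$ disjoint blocks with this distribution. They omit a red part, so their total is at most $n-2<qg$. Therefore $\PP(t_*\le1/M)\le(q-1)/M$, and
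\[
\EE\gamma(t_*)\ge\sum_{M\ge q}\frac{(q-1)\,\gamma(1/M)}{M(M-1)}=\sum_{M\ge q}\frac{q-1}{(M-1)M(M+1)}\,(M+1)\gamma(1/M).
\]
The fractions in the last sum add up to $1/(2q)$. As $r\ge3$, the number $(M+1)\gamma(1/M)$ is at least $3-3/M-2/M^2+4/M^3$. This is $52/27$ for $M=3$ and at least $35/16$ for $M\ge4$. The term $M=3$ occurs only for $q=3$, where it has half of the weight. Since $(52/27+35/16)/4>1.02$, we are done.
\end{proof}

\begin{lemma}\label{lem:d2}
If $\nu_2=1$, then $\Phi_g\le1$ eventually.
\end{lemma}

\begin{proof}
Call the $r$ odd parts red, the parts $2$ blue, and the others neutral. We may assume $r\ge1$. Let $M\sim\ell$ be the number of red and blue parts. Suppose that $r=2$ and $M=\ell$. If both terms of \eqref{eq:two} are present, then \eqref{eq:two2} holds by \eqref{A3}, since $\alpha_1+\alpha_2\le1$ and $T\le n-3$. Otherwise $\Phi_g\le T/(4\ell-4)\le1$. In all other cases we claim that
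\begin{equation}\label{eq:half2}
\pi_g\le\tfrac12+o(r/\ell).
\end{equation}

Condition on the relative order of the red parts and on the positions of the neutral parts. Let $V(p)$ be the sum of the first $p$ parts after every red part is replaced by~$2$. A prefix with $p$ parts, $k$ of them red, has sum $(\sR(k)-2k)+V(p)$. Both summands are strictly increasing. So for each $k$ at most one $p$ gives the sum $g$, and then $k$ is odd. The number $z_k$ of nonneutral positions among the first $p$ is weakly decreasing in $k$. In the notation of Lemma~\ref{lem:kr} with $M$ positions, this prefix has probability $\PP(Y_{z_k}=k)$. Comparing consecutive values shows that $\PP(Y_z=k)$ is unimodal in $z$ with mode $\mu_k$. By Lemma~\ref{lem:uni}, the conditional probability of $H_g$ is at most $(1-\psi(z_-))/2$. For the reversed data we have $z_-+z'_-\le M$, as otherwise $2g\ge n$. So Lemma~\ref{lem:kr} gives \eqref{eq:half2} for $r\ne2$.

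Let $r=2$ and $M<\ell$. The conditional probability is at most $M/(2M-2)$, and it vanishes unless $g'=g+2-\sR(1)$ is a value of $V$ with $0<g'<V(\ell)$. In the ordering that defines $V$, delete a largest part and consider the slot at the last partial sum below $g'$. The part occupies this slot with probability $1/\ell$. In that case $g'$ is not a value of $V$, unless an equal part ends at $g'$ in the shorter ordering. The exception has probability $o(1)$ by \eqref{eq:start}. Hence $\pi_g\le(1-(1-o(1))/\ell)M/(2M-2)$, and \eqref{eq:half2} follows.

It remains to gain from the weight. Put $\theta=|S|/\ell$, $u=1-\alpha_S$ and $u'=1-\alpha_{\Sc}$. Since $uu'\le(1-\theta)u+\theta u'$,
\[
2-f=\frac{2(1-\theta)u+2\theta u'-uu'}{1+\alpha}\ge\frac{(1-\theta)u}{2}.
\]
The parts in $\Sc$ have sum above $n/2$. By Markov's inequality, $H_g$ occurs with $1-\theta<1/16$ with probability at most $1/8$. Next, $S$ has $k\ge1$ red parts. If $k/|S|<r/(16\ell)$, then $k<r$, and the position of the $(k+1)$th red part exceeds $8(k+1)\ell/r$. The spacings of the red positions are exchangeable with mean at most $\ell/r$, so this has probability at most $1/8$ by Doob's inequality. Outside these two events, $u\ge r/(32\ell)$ and $2-f\ge r/(1024\ell)$. Thus
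\[
\Phi_g\le2\pi_g-\bigl(\pi_g-\tfrac14\bigr)\frac{r}{1024\ell},
\]
which is eventually below $1$ by \eqref{eq:half2}.
\end{proof}

\subsection{The remaining partitions}

\begin{lemma}\label{lem:tight}
Suppose that $|\nu|>0$ and that, for a fixed $\eps>0$, at least $\eps\ell$ parts have size at least $\eps g$. Then $\Phi_g<1$ eventually.
\end{lemma}

\begin{proof}
Let $R\to\infty$ so slowly that $R^2=o(g)$, the proportion of parts at most $R$ tends to $|\nu|$, and the proportion of parts in $(R,R^2]$ tends to $0$. Color the parts above $R$ red and the others blue. Let $Z\to\infty$ slowly, with $Z\le R$. With probability $1-o(1)$, the first $\min(Z,\ell)$ parts have sum at least $g$ and none lies in $(R,R^2]$. So we need only count sets $S$ that have at most $Z$ parts, none of them in $(R,R^2]$.

Given the red and blue orders, at most one such $S$ has sum $g$, since each of its red parts exceeds the sum of any $Z$ blue parts. Let $S$ have $i$ red and $k$ blue parts, and define $i',k'$ likewise for $\Sc$. We have $i\ge1$ since $ZR<g$. We have $i'\ge1$, for otherwise $\eps\ell\le Z$ and $n-g\le R^2/\eps$. Logarithmic differentiation shows that $f$ is strictly increasing in each $\alpha_j$. These numbers are $o(1)$ for red parts and at most $1$ for blue parts. So the conditional contribution to $\Phi_g$ is at most $\rho(k)+o(1)$, with $\rho$ as in Lemma~\ref{lem:U}.

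If $\ell\to\infty$ and $Z$ grows slowly enough, then with $K=i+k$,
\[
\rho(k)=\PP\bigl(\Bin(K,|\nu|)=k\bigr)(1+k/K)+o(1).
\]
The main term is at most $1-|\nu|$ for $k=0$, and is below $1$ for $0<k<K$ by Lemma~\ref{lem:bin}. It tends to $0$ as $K\to\infty$, because $0<|\nu|\le1-\eps$. So its supremum is below~$1$.

If $\ell$ is constant, Lemma~\ref{lem:U} bounds the contribution away from $1$, unless $i=i'=1$, $k=k'$, and all blue parts equal~$2$. Then the two red parts $g-2k$ and $n-g-2k$ are distinct, so this happens for only one of the two red orders.
\end{proof}

\begin{theorem}\label{thm:A}
All but finitely many spiders in \textup{(A)} are $e$-positive.
\end{theorem}

\begin{proof}
Otherwise Lemmas~\ref{lem:e1} and~\ref{lem:runs} give a sequence with $g$ odd and $\Phi_g>1$.

Suppose that $|\nu|>0$. The sequence is spread by Lemma~\ref{lem:tight}, and $|\nu|=1$ by Lemma~\ref{lem:shift}(3). The period is at most $2$ by Lemma~\ref{lem:d3}, and $\xi<1$ by Lemma~\ref{lem:d2}. Moreover, $\pi_g\le1/2+o(1)$. For period $2$ this is Lemma~\ref{lem:half}; for period $1$ it follows from Lemma~\ref{lem:shift}(2) and $\pi_g+\pi_{g+1}\le1$. Hence $\Phi_g\le(1+\xi)/2+o(1)$, a contradiction.

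Suppose that $|\nu|=0$. Then $\alpha\to0$ and $\Phi_g\le\pi_g+2\alpha$, so $\pi_g\to1$. If the two parts that meet at $g$ differ, interchanging them destroys $H_g$. Each ordering arises in at most two ways from this operation, so these parts differ with probability $o(1)$. Given $S$, they are independent uniform members of $S$ and $\Sc$. Hence a single value $j\to\infty$ accounts for all but $o(\ell)$ parts. By Lemma~\ref{lem:half}, $j\mid g$. By Lemma~\ref{lem:runs}, the number $r$ of other parts is at least~$3$, so $\ell\to\infty$. By Lemma~\ref{lem:d3} the sequence is not spread, so we may assume that $g/j$ is constant. If $g/j>1$, then $q\le g/j$ and $n=O(j)$, which contradicts $\ell\to\infty$.

Thus $j=g$, and $\ell-r\le q-1\le g-1$. Let $X\le r$ be the sum of the $\alpha_i$ over the other parts, so that $\alpha\le(1+X)/\ell$. If $\alpha'$ and $\alpha''$ belong to the first and the last part, then
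\[
(1+\alpha)(1-\Phi_g)=\EE\bigl[(1-\one_g)(1+\alpha')\bigr]-\EE\bigl[\one_g(1+\alpha')\alpha''\bigr].
\]
The event $H_g$ fails if the second part equals $g$ and the first does not. So the first term is at least $(1-o(1))(r+X)/\ell$. The second is at most $(1+o(1))\alpha$. As $r\ge3$, the difference is positive, a contradiction.
\end{proof}

\section{The large spiders in family (B) are $e$-positive}\label{sec:B}

In this section $a=b+14$ and $c=3$. Put $h=n/2=b+9$ and
\[
\Gamma=\{h\pm6,\ h\pm7,\ h\pm8\}.
\]
This set consists of two \emph{windows} of three consecutive integers. Condition \eqref{B} says that
\begin{equation}\label{eq:h}
h\equiv5\pmod{20},\qquad h\equiv\pm3\pmod7,\qquad h\not\equiv6,7\pmod{13}.
\end{equation}

\subsection{Two inequalities}

\begin{lemma}\label{lem:I}
The spider $S(b+14,b,3)$ is $e$-positive if the following hold for partitions with no part~$1$:
\begin{align}
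\sum_{y\in\Gamma}\Phi_y&\le2+2\Phi_2+2\Phi_3&&(\lambda\vdash2h),\label{I0}\\
\sum_{y\in\Gamma}\EE[\one_y(1+\alpha_S)]&\le2+\alpha+\EE[\one_2(3+\alpha_{\Sc})]+\frac{3m_3}{2\ell}&&(\lambda\vdash2h-1).\label{I1}
\end{align}
\end{lemma}

\begin{proof}
By reversal, \eqref{I0} is $\Delta\ge0$. Regard the formula of Proposition~\ref{prop:Z} as a polynomial in $e_1$. Its linear coefficient is
\[
A_{n-1}+B_{n-1}+A_2B_{n-3}+B_2A_{n-3}+B_3A_{n-4}-\sum_{y\in\Gamma}B_yA_{n-1-y},
\]
which \eqref{eq:dict} turns into \eqref{I1}. Its quadratic coefficient is $A_{n-2}+A_2A_{n-4}-\sum_{y=b}^{b+2}A_yA_{n-2-y}$. Here a composition is subtracted twice only if a part $2$ starts at $b$. Moving that part to the front is an injection into the terms of $A_2A_{n-4}$.
\end{proof}

\begin{lemma}\label{lem:Bbdd}
If $\ell$ is constant, then \eqref{I0} and \eqref{I1} hold eventually.
\end{lemma}

\begin{proof}
We may assume that $L$ red parts tend to infinity and $W$ blue parts are constant. If $W=0$, both left sides are at most $1+o(1)$. Let $W\ge1$ and $\omega=W/(\ell+1)$. Given the red and blue orders, the prefixes $(i,k)$ with sum in $\Gamma$ share one value of $i$, which depends only on the red order, and $0<i<L$. Each window admits at most two values of $k$. It admits two only if a part $2$ starts at a specified point of the blue order. Let $D$ be the number of windows that admit two. Then $\EE D\le2m_2/W$ by \eqref{eq:start}.

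As in Lemma~\ref{lem:tight}, up to $o(1)$, the conditional left sides are at most sums of at most $2+D$ values $\rho(k)$ or $\rho^+(k)$. We claim that these sums are at most $2+2\omega D$, strictly so for $\rho$. If $D=0$ or $\omega\ge1/2$, this follows from Lemma~\ref{lem:U}(1). Otherwise Lemma~\ref{lem:U}(2) gives the bound $(1+\omega)/(1-\omega)<2+2\omega$. So the left sides have upper limit at most $2+4m_2/(\ell+1)$, strictly less for \eqref{I0}.

Put $X=\ell(1+\alpha)$, which is at least $\ell+1$ if $m_2>0$. Then
\[
\Phi_2=\frac{2m_2(X-2)}{(\ell-1)X}\ge\frac{2m_2}{\ell+1},
\]
and \eqref{I0} follows. The right side of \eqref{I1} is at least $2+\xi+3m_2/\ell$, where $\xi>0$ and $\xi\ge m_2/\ell$. This exceeds $2+4m_2/(\ell+1)$.
\end{proof}

From now on $\ell\to\infty$. The sequence is then spread at $h$, since only boundedly many parts can have size $\eps h$ or more. Put $\Pi=\sum_{y\in\Gamma}\pi_y$. By Lemma~\ref{lem:shift}(1), the inequalities \eqref{I0} and \eqref{I1} hold eventually if, respectively,
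\begin{align}
(1+\xi)\limsup\Pi&<2+4\nu_2+3\nu_3,\label{J0}\\
(1+\xi)\limsup\Pi&<2+\xi+(3+\xi)\nu_2+\tfrac32\nu_3.\label{J1}
\end{align}

\subsection{Period at least five}

The exchange of segments in the next proof is a variant of the usual tail swapping of lattice paths.

\begin{lemma}\label{lem:B5}
If $|\nu|=1$ and the period is $d\ge5$, then \eqref{J0} and \eqref{J1} hold.
\end{lemma}

\begin{proof}
For $\lambda\vdash2h$ and $d=5,6,7,8$, put $\kappa=0.21,\ 0.25,\ 0.16,\ 0.25$, respectively. In all other cases put $\kappa=1/8$. Since $\xi\le1/(d-1)$, it suffices to prove that $\Pi\le2(1-\kappa)+o(1)$. Color red the $r=o(\ell)$ parts not divisible by $d$. For a residue $\sigma$ modulo $d$, let
\[
G(\sigma)=1-\tfrac12\#\{y\in\Gamma\colon y\equiv\sigma\}.
\]
If $r=0$, then $\Pi\le1$, because $G(0)\ge1/2$ by Lemma~\ref{lem:G}.

\emph{Suppose that $r\to\infty$.} Fix a window and $\eps>0$. For each $k$, at most one prefix $(k,z_k)$ has its sum in the window, and $z_k$ is weakly decreasing. By Markov's inequality and the law of large numbers, we lose probability $O(\eps)+o(1)$ by keeping only the set $\cK$ of indices with $k/r,\,z_k/m\in[\eps,1-\eps]$.

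Let $\delta$ be a residue shared by a proportion $p\ge1/d$ of the red parts. Cut $[\eps r,(1-\eps)r]$ into blocks of about $r^{1/4}$ indices, and let $\phi(\sigma)$ be the proportion of $k$ in a given block with $\sR(k)\equiv\sigma$. With probability $1-o(1)$, the residue $\delta$ has proportion $p+o(1)$ among the red parts before, and among those after, each such index. Apply Azuma's inequality to the red order read forwards and backwards. With probability $1-o(1)$, in every block the proportion of $k$ with $\sR(k)\equiv\sigma$ and $\sR(k+1)\equiv\sigma+\delta$ is both $p\phi(\sigma)+o(1)$ and $p\phi(\sigma+\delta)+o(1)$. So $\phi$ is almost constant on the cosets of $\langle\delta\rangle$. As $d\ge5$, a window contains at most $2/3$ of any such coset. Hence $\cK$ fills at most $2/3+o(1)$ of each block. The binomial law in \eqref{eq:shuffle} has standard deviation of order $\sqrt r$, so it is within $o(1)$ of a mixture of uniform laws on blocks. Thus the window is hit with probability at most $2/3+O(\eps)+o(1)$, and $\limsup\Pi\le4/3$.

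\emph{Suppose that $r\ge1$ is constant.} Replace each red part by a positive multiple of $d$ within $2d$ of it, so that the new total $2h'$ is divisible by $2d$. Let $H'$ be the event that $h'$ is a partial sum of the new ordering. On $H'$, let $\sigma$ be the original sum of the red parts in the first half. A prefix of original sum $y\in\Gamma$ with a prescribed set of red parts is possible only if their sum is congruent to $y$. Its new sum is then a multiple of $d$ within $O(1)$ of $h'$. So Lemma~\ref{lem:shift}(2) gives
\begin{equation}\label{eq:Pi}
1-\Pi/2=\PP(\text{not }H')+\EE[\one_{H'}G(\sigma)]+o(1).
\end{equation}

On $H'$, read the first half $I$ from the left end and the second half $J$ from the right end. Their common partial sums cut them into pairs of segments with equal sums. Exchanging the two segments of any pair preserves this decomposition. Call a red part \emph{isolated} if it is the only red part in its pair, and let $u$ be the number of isolated parts. Given the unordered pairs and the sides of all other red parts, the isolated parts lie in $I$ independently with probability $1/2$.

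Call a red part \emph{late} if it is not the first part of its segment. We claim that for each red part $s$,
\begin{equation}\label{eq:late}
\PP(H'\text{ and $s$ is late})\le\PP(\text{not }H').
\end{equation}
If $s$ is late and lies in $I$, write $I=I_1sI_2$ and $J=J_1s'J_2$, where $|J_1|<|I_1|<|J_1|+s'$ and bars denote sums. Map the ordering to $J_1\,s\,I_2\,s'\,J_2\,I_1$. There $h'$ lies strictly inside $s'$, and $s$ lies to the left of $s'$. The map is injective, since $|J_2|=h'-|J_1|-s'$. The mirror map treats $s\in J$ and has a disjoint image. This proves \eqref{eq:late}.

Two given red parts begin the two segments of a pair with probability at most $2/\ell$, since the slot of the right one is determined by the rest of the ordering. Outside these events, at least half of the $r-u$ nonisolated red parts are late. If $u<r$, then $r\ge u+2$, so $(r-u)/(2r)\ge1/(u+2)$. Averaging \eqref{eq:late} over $s$ gives
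\[
\PP(\text{not }H')\ge\EE\bigl[\one_{H'}\one_{u<r}/(u+2)\bigr]-o(1).
\]
Let $\overline G$ be the conditional mean of $G(\sigma)$ over the sides of the isolated parts. By Lemma~\ref{lem:G}, we always have
\begin{equation}\label{eq:kappa}
\overline G+(1-\kappa)\one_{u<r}/(u+2)\ge\kappa.
\end{equation}
Hence the right side of \eqref{eq:Pi} is at least $\kappa\,\PP(\text{not }H')+\kappa\,\PP(H')-o(1)=\kappa-o(1)$.
\end{proof}

\subsection{Almost all parts equal to two or to four}

In these two cases \eqref{J0} can fail, and we need the next order.

\begin{lemma}\label{lem:B24}
If $\nu_j=1$ with $j\in\{2,4\}$, then \eqref{I0} holds eventually.
\end{lemma}

\begin{proof}
Suppose that $\Delta<0$ along the sequence. Call the $r=o(\ell)$ parts other than $j$ \emph{defects}; sums over $i$ below run over the defects. We have $r\ge1$, because $4\nmid n$ and $\Delta=1$ for $\lambda=2^h$. Put $\Pi_0=\pi_{b+1}+\pi_{b+2}+\pi_{b+3}$. By \eqref{eq:f} and \eqref{eq:rare}, $\Delta<0$ gives $\Pi_0\ge3/j-O(r/\ell)$.

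\emph{Step 1: the defects have sum $O(r)$.} Let $\eta$ be the probability that no partial sum lies in $[h-9,h+9]$. For $j=2$, Lemma~\ref{lem:half}(1) gives $\Pi_0\le3/2-\eta+O(r/\ell)$. For $j=4$, apply \eqref{eq:start} to the part that ends at $y+4$ and to the part that starts at $y$. This gives
\begin{equation}\label{eq:step4}
\pi_{y+4}-\pi_y=\frac1\ell\sum_i\bigl(\pi^{(i)}_{y+4-\lambda_i}-\pi^{(i)}_y\bigr).
\end{equation}
Put $\Pi_1=\pi_{b+1}+\pi_{b+3}$ and $\Pi_2=\pi_b+\dots+\pi_{b+3}$. Reversal and \eqref{eq:start} give
\begin{equation}\label{eq:split}
\begin{gathered}
2\Pi_0=\Pi_1+\Pi_2+\pi_{b+16}-\pi_b,\\
\Pi_1\le\PP(H_{b+1}\cup H_{b+3})+\frac{m_2}{\ell},\qquad\Pi_2\le1-\eta+\frac{m_2+m_3}{\ell}.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:half}(2), $\Pi_0\le3/4-\eta/2+O(r/\ell)$. So $\eta=O(r/\ell)$ in both cases.

Fix a defect $i$. Some $y\in\Gamma$ has $\pi_y\ge1/5$. By reversal, for some $y\in\Gamma$ the event $H_y$ occurs with $i\notin S$ with probability at least $1/10$. Then $\pi^{(i)}_y\ge1/10$ and $\lambda_i<2y$. Let $k=\lfloor\ell\lambda_i/(80n)\rfloor$. By Markov's inequality, the first $k$ parts of the ordering without $i$ have sum above $\lambda_i/2$ with probability at most $1/20$. Reversing the prefix of sum $y$, we see that with probability at least $1/20$ this ordering has $k+1$ partial sums in $[y-\lambda_i/2,\,y]$. At most nine of them are $h-9$ or more. If $k\ge9$, inserting $i$ at any other one covers $[h-9,h+9]$. These covering events are disjoint for distinct $i$, so
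\[
20\eta\ge\sum_i\Bigl(\frac{\lambda_i}{80n}-\frac{10}{\ell}\Bigr).
\]
Hence $\sum_i\lambda_i/n=O(r/\ell)$, so $n=O(\ell)$ and $\sum_i\lambda_i=O(r)$.

It follows that $|S|=\ell/2+O(r)$ on $H_y$ for $y=h+O(1)$, and so $f=1+\alpha+O(r^2/\ell^2)$. Thus
\begin{equation}\label{eq:D2}
\Delta=1+\frac{2m_2+\frac32m_3}{\ell}-(1+\alpha)\Pi_0+o(r/\ell).
\end{equation}

\emph{Step 2: the case $j=2$.} By Step~1 and \eqref{eq:start}, $\pi^{(i)}_y+\pi^{(i)}_{y+1}=1-o(1)$ for $y=h+O(1)$. If $\lambda_i=3$, the other parts have odd sum, so reversal and Lemma~\ref{lem:shift}(2) give $\pi_b^{(i)}=1/2+o(1)$. So the defect $i$ has $b+1$ and $b+2$ in its interior with probability at least $(c_i-o(1))/\ell$, where $c_i=1/2$ if $\lambda_i=3$ and $c_i=1$ otherwise. This bounds $\pi_{b+1}+\pi_{b+2}$, and Lemma~\ref{lem:half}(1) bounds $\pi_{b+3}$. Substituting in \eqref{eq:D2} gives
\[
\ell\Delta\ge\sum_i\Bigl(\tfrac32(1-\alpha_i)+2c_i-2+\tfrac32\one_{\lambda_i=3}-\one_{\lambda_i\text{ odd}}\Bigr)-o(r).
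\]
The summand is $1/4$ for $\lambda_i=3$, is $1$ for $\lambda_i=4$, and is at least $1/8$ for $\lambda_i\ge5$. So $\Delta>0$.

\emph{Step 3: the case $j=4$ with $r$ bounded.} By Step~1 we may fix the defects. If none is odd, then $\Pi_0\le1/2+o(1)$ by \eqref{eq:step4} and \eqref{eq:split}, which is impossible. So Lemma~\ref{lem:four} applies with $t=7$, and it suffices to show that
\[
\sum_i\beta(\lambda_i)>\beta_0+7\Lambda/3.
\]
If $v=2$, then $\Lambda\le0$, and $\beta(s)>(s-2)/12$ for every odd $s$. Let $v\ge4$, so that $\beta_0=0$. If $r_2\ge1$, then $7\Lambda/3\le7/12<4\cdot5/16$. If $r_2=0$ and $\Lambda>0$, then $v\ge|D|\ge6$ and $\Lambda\le v2^{-v/2}\le3/4$. In this case $7\Lambda/3\le14/8<15/8\le\sum_i\beta(\lambda_i)$.

\emph{Step 4: the case $j=4$ with $r\to\infty$.} We may assume that each ratio $m_s/r$ with $s\ne4$ converges. Call $s$ \emph{abundant} if its limit is positive. For abundant $s$ and $y=h+O(1)$, we claim that
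\begin{equation}\label{eq:abund}
\pi_{y+s}=\pi_y+o(1),
\end{equation}
even after deleting boundedly many bounded parts and prescribing the side of one further part. To see this, delete $M$ other copies of $s$ and reinsert them. Since $|S|=\ell/2+o(\ell)$, they fall before the cut almost independently, each with probability $1/2+o(1)$. So $\pi_y$ is, up to $o(1)$, the mean of the corresponding probabilities at $y-s\Bin(M,1/2)$ for the smaller partition. Shifting this binomial by~$1$ changes the mean by $O(M^{-1/2})$, which proves the claim.

By Step~1, all but $O(r/M)+o(r)$ defects have an abundant size at most $M$. Hence \eqref{eq:step4}, \eqref{eq:abund} and Lemma~\ref{lem:shift}(2) give
\begin{equation}\label{eq:per4}
\pi_{y+4}=\pi_y+o(r/\ell).
\end{equation}
The same holds after deleting one bounded part. We next show that
\begin{equation}\label{eq:Pi1}
\Pi_1\le\tfrac12+\bigl(m_2+\tfrac12m_3\bigr)/\ell+o(r/\ell).
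\end{equation}
If no odd size is abundant, there are $o(r)$ odd parts, and \eqref{eq:Pi1} follows from \eqref{eq:split} and Lemma~\ref{lem:half}(2). Otherwise let $\lambda_k=s$ be odd and abundant. Reinserting this part gives
\[
\ell\pi_y=\EE^{(k)}\bigl[\one_y(\ell-|S|)\bigr]+\EE^{(k)}\bigl[\one_{y-s}(|S|+1)\bigr].
\]
In both terms $|S|=\ell/2-\sum_{i\ne k}\eps_i(\lambda_i-4)/8+O(1)$, where $\eps_i=1$ if $i\in S$ and $\eps_i=-1$ otherwise. By \eqref{eq:abund}, $\EE^{(k)}[\one_y\eps_i]-\EE^{(k)}[\one_{y-s}\eps_i]=o(1)$ uniformly in $i$. So Step~1 gives
\[
\pi_y=\tfrac12\bigl(\pi_y^{(k)}+\pi_{y-s}^{(k)}\bigr)+o(r/\ell).
\]
Summing over $y\in\{b+1,b+3\}$, or over $y\in\{b,b+2\}$, uses each residue modulo~$4$ once on the right. By \eqref{eq:per4}, $\Pi_1=\Pi_2/2+o(r/\ell)$, and \eqref{eq:Pi1} follows from \eqref{eq:split}.

Now \eqref{eq:split}, \eqref{eq:per4} and \eqref{eq:Pi1} give $\Pi_0\le3/4+(m_2+\frac34m_3)/\ell+o(r/\ell)$. By \eqref{eq:D2},
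\[
\ell\Delta\ge\tfrac23m_2+\tfrac12m_3+\tfrac34\sum_i\bigl(\tfrac13-\alpha_i\bigr)-o(r).
\]
A part $2$ contributes $1/6$, a part $3$ contributes $3/8$, and any other defect contributes at least $1/16$. So $\Delta>0$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:B}
All but finitely many spiders in \textup{(B)} are $e$-positive.
\end{theorem}

\begin{proof}
Otherwise, by Lemma~\ref{lem:I}, one of \eqref{I0} and \eqref{I1} fails along a sequence. By Lemma~\ref{lem:Bbdd}, $\ell\to\infty$. If $|\nu|=0$, then two partial sums lie in $\Gamma$ with probability $o(1)$ by \eqref{eq:start}, so $\Pi\le1+o(1)$ and $\xi=0$. If $0<|\nu|<1$, then $\Pi\to0$. In both cases \eqref{J0} and \eqref{J1} hold. So $|\nu|=1$, and the period $d$ is at most $4$ by Lemma~\ref{lem:B5}. In the rest of the proof we omit terms $o(1)$.

Let $d=4$. For $\lambda\vdash2h$, reversal and Lemma~\ref{lem:shift}(2) give $\pi_{b+2}=\pi_b$, and Lemma~\ref{lem:half}(2) gives $\pi_{b+1}+\pi_{b+3}\le1/2$. As $\pi_b+\dots+\pi_{b+3}\le1$, we get $\Pi\le3/2$. For $\lambda\vdash2h-1$, reversal exchanges the odd and even classes. The set $\Gamma$ meets each odd class twice and each even class once, so again $\Pi\le3/2$. Thus \eqref{J1} holds, and so does \eqref{J0} unless $\nu_4=1$.

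Let $d\le3$, and put $\mu=\sum_j\nu_j\min(j,4)$. The events that a part larger than $i$ starts at $y-i$, for $0\le i\le3$, are disjoint. Summing over $d$ consecutive values of $y$ shows that their $\pi_y$ add up to at most $d/\mu$. Hence $\Pi\le6/\mu$ for $d=1,3$. For $d=2$, the same bound follows once $\pi_y\le1/\mu$ for odd $y$. For $\lambda\vdash2h-1$, this follows by reversal. For $\lambda\vdash2h$, it follows from Lemma~\ref{lem:half}(2), since $\PP(H_y\cup H_{y+2})=(2-\nu_2)\pi_y=\mu\pi_y/2$. Apply Jensen's inequality and the association inequality to the law of $\min(j,4)$ under $\nu$. They give
\[
(1+\xi)\frac6\mu\le6\sum_j\frac{\nu_j}{\min(j,4)-1}=2+4\nu_2+\nu_3,
\]
with equality only if one of $\nu_2,\nu_3,\nu_4$ is $1$. Since $\xi>0$ and $\xi\ge\nu_2$, this proves \eqref{J1}. It also proves \eqref{J0} unless $\nu_2=1$.

The two remaining cases are excluded by Lemma~\ref{lem:B24}.
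\end{proof}

\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that a spider with at least $n_0$ vertices is $e$-positive if and only if it belongs to \textup{(A)} or \textup{(B)}.
\end{theorem}

\begin{proof}
No spider with four or more legs is $e$-positive \cite{Zhe22,Tom}. For three legs, combine Proposition~\ref{prop:nec1} with Theorems~\ref{thm:nec2}, \ref{thm:A} and~\ref{thm:B}.
\end{proof}

\begin{corollary}\label{cor:conj}
The spider $S(k(k!m+1),\,k!m,\,1)$ is $e$-positive for all but finitely many pairs $(k,m)$. There are infinitely many $e$-positive spiders $S(a,b,c)$ with $c=3$, and only finitely many with $c=2$ or $c\ge4$.
\end{corollary}

\begin{proof}
For $b=k!m$ and $a=k(b+1)$, conditions \eqref{A1} and \eqref{A3} are clear, and $q\ge k+1$. If $q=k+1$, then $a=(q-1)(b+1)$. Otherwise $k<b$, and $a<(k+1)b\le(q-1)b$. So these spiders belong to (A), and both claims follow from Theorem~\ref{thm:main}.
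\end{proof}

\appendix
\section{The finite verification for period at least five}

\begin{lemma}\label{lem:G}
In the proof of Lemma~\ref{lem:B5}, we have $G(0)\ge1/2$, and \eqref{eq:kappa} holds.
\end{lemma}

\begin{proof}
If $G(0)=0$, then $d$ divides $h-t$ and $h+t'$ for some $t,t'\in\{6,7,8\}$. So $d$ divides $t+t'\in[12,16]$, and $d$ is a multiple of $4$, $5$, $6$, $7$ or $13$. Each case contradicts \eqref{eq:h}.

The number $\overline G$ is the mean of $G(\sigma_0+\sum_{i\in T}\delta_i)$ over all $T\subseteq\{1,\dots,u\}$, for some residue $\sigma_0$ and nonzero residues $\delta_i$. If $u=r$, then $\sigma_0=0$ and $\sum\delta_i\equiv N$. We have the following bounds.
\begin{enumerate}[label=(\alph*)]
\item If $u\ge3$, then $\overline G\ge1/8$. Indeed, the subset sums of three nonzero residues either take at least four values or contain a coset of a nontrivial subgroup. So no translate of them lies in a window.
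\item If $u=r\le2$, then $\overline G\ge G(0)/4\ge1/8$.
\item If $d\in\{6,8\}$, then $G$ vanishes only at $h$. So $\overline G\ge1/4$ for $u\ge1$.
\item If $d=5$, then $G(0)=1$, $G(\pm1)=1/2$ and $G(\pm2)=0$. Two nonzero residues have at least three subset sums, so $\overline G\ge1/8$ for $u\ge2$.
\item Let $d\in\{5,7\}$ and $u\ge5$. With $c_k=|\cos(14\pi k/d)(1+2\cos(2\pi k/d))|$, Fourier inversion and the arithmetic--geometric mean inequality give
\[
\overline G\ge1-\frac3d-\frac2d\max_{\delta\ne0}\sum_{0<k<d/2}c_k\,|\cos(\pi k\delta/d)|^5.
\]
For $d=5$ the maximum is below $1.31\cdot0.347+0.2\cdot0.003<0.456$, so $\overline G>0.21$. For $d=7$ it is below $2.25\cdot0.594+0.81\cdot0.095<1.42$, so $\overline G>0.16$.
\item Let $d\in\{5,7\}$, $N=2h$ and $u=r\le4$. Then $\overline G\ge1/4$. Indeed, complementary subsets give equal values and $G(0)=1$, which settles $r\le3$. For $r=4$, it suffices that the nonempty subsets of $\{1,2,3\}$ contribute at least~$1$. For $d=5$, each residue $\pm1$ and each pair of residues $\pm2$ contributes at least $1/2$, and there are at least two such items. For $d=7$ we may take $h\equiv3$, by negating all residues. Then $G$ is $0$ on $\{2,3,4\}$ and $1$ elsewhere. If $\delta_1,\delta_2,\delta_3$ and their pairwise sums lie in this set, then all three equal $2$, and their total does not lie in it.
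\end{enumerate}
For $u=r$, these bounds give $\overline G\ge\kappa$ directly. Let $u<r$. For $\kappa=1/8$, use (a), or $(1-\kappa)/4>\kappa$ if $u\le2$. For $\kappa=1/4$, use (c), or $(1-\kappa)/2>\kappa$ if $u=0$. For $\kappa\in\{0.21,0.16\}$, use (e) if $u\ge5$. If $u\le4$ and (a) or (d) applies, use $1/8+(1-\kappa)/6>\kappa$. The cases left are $d=5$ with $u\le1$, and $d=7$ with $u\le2$. There $(1-\kappa)/(u+2)>\kappa$.
\end{proof}

\end{document}
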